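\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\D}{D}
\newcommand{\FQ}{\chi_{\mathrm F}}
\newcommand{\dn}{\mathrm{d}}
\newcommand{\du}{\overline{\mathrm{d}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title[Density of quotient orders via minimal quotients]{Density of quotient orders in groups: a short proof via minimal quotients}
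\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conder, Verret and Young showed that the orders of the finite quotients of a finitely generated group form a set of natural density $0$, $1/2$ or $1$. We give a short, self-contained proof, in which passing to a minimal quotient replaces the sieve estimates by the convergence of one series.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic measure of how many finite quotients a group $G$ has is the size of the set $\FQ(G)$ of their orders. Larsen~\cite{Larsen} studied the growth of this set using the classification of finite simple groups. Young~\cite{Young}, extending unpublished work of Tucker, showed without the classification that its natural density $\dn(\FQ(G))$ is $0$ when $G$ is an ordinary triangle group. Conder, Verret and Young then determined the density for all finitely generated groups. The purpose of this paper is to give a simpler proof of their theorem.

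\begin{maintheorem}[{\cite[Theorem~A]{CVY}}]\label{Theo:A}
Let $G$ be a finitely generated group.
\begin{enumerate}
\item If $G$ maps onto $\ZZ$, then $\FQ(G)=\NN$. \label{One}
\item If $G$ maps onto the infinite dihedral group $\D_\infty$ but not onto $\ZZ$, then $\dn(\FQ(G))=1/2$. \label{Half}
\item If $G$ maps onto neither $\ZZ$ nor $\D_\infty$, then $\dn(\FQ(G))=0$. \label{Zero}
\end{enumerate}
\end{maintheorem}

The proof in~\cite{CVY}, the only earlier one that we know of, rests on the following result of Young~\cite[Section~5]{Young}. Given $a$, almost every $n$ has a prime factor $p$ with $\gcd(a,p-1)\leq 2$ for which the Sylow Theorems force every group of order $n$ to have a normal Sylow subgroup of order $p$. Each fixed prime works only for a set of $n$ of density $0$, so the primes have to grow with $n$, and this calls for uniform estimates. Young obtains them from two lemmas of Bertram~\cite{Bertram}, a general sieve with an error term, and the form of Mertens' theorem for arithmetic progressions.

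We avoid this result by allowing the normal Sylow subgroup to appear in a \emph{quotient}. Given a finite group of order divisible by $p$, consider a smallest quotient whose order is still divisible by $p$. Either it has a normal Sylow subgroup of order $p$, or it has no normal Sylow subgroup of prime order at all. A few lines suffice to show that the orders of groups of the second kind have a convergent sum of reciprocals. It is then enough to work with a fixed finite set of primes at a time, and the counting is done by the Chinese Remainder Theorem.

The argument uses only closure under quotients, and gives the following statement, from which Theorem~\ref{Theo:A} is deduced in Section~\ref{sec:main}. Here $\D_{2n}$ is the dihedral group of order $2n$, and groups are taken up to isomorphism.

\begin{maintheorem}\label{Theo:B}
Let $\cC$ be a class of finite groups that is closed under taking quotients. If $\cC$ contains only finitely many cyclic groups, and contains $\D_{2p}$ for only finitely many primes $p$, then the orders of the groups in $\cC$ form a set of natural density $0$.
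\end{maintheorem}

Theorem~\ref{Theo:B} also yields the theorems of~\cite{CVY} on groups that need not be finitely generated (Remark~\ref{rem:general}), and the density statement behind their results on graphs (Section~\ref{sec:Graphs}).

\section{Preliminaries}

\subsection{Number Theory}

The letters $p$ and $q$ always denote primes. For $X\subseteq\NN$, we write $\du(X)$ for the upper limit of $|X\cap[1,x]|/x$ as $x\to\infty$, and $\dn(X)$ for the limit when there is one. We quote two classical facts about primes. The first is Mertens' bound \cite[Theorem~429]{HW},
\begin{equation}\label{eq:Mertens}
S_p:=\prod_{q\leq p}\left(1-\frac1q\right)^{-1}=O(\log p).
\end{equation}
Expanding the product shows that $S_p$ is the sum of the reciprocals of the \emph{$p$-smooth} numbers, that is, of the positive integers with no prime factor greater than $p$. The second is Dirichlet's theorem \cite[Chapters~1 and~4]{Davenport}: for every $a\in\NN$,
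\begin{equation}\label{eq:Dirichlet}
\sum_{p\equiv-1\ (\mathrm{mod}\ a)}\frac1p=\infty.
\end{equation}

\begin{definition}\label{def:U}
Let $\cU$ be the set of integers $n>1$ such that, with $p$ the largest prime factor of $n$, either $p^2$ divides $n$, or $n$ has a divisor $d>1$ with $d\equiv 1\pmod p$.
\end{definition}

If $n>1$ is not in $\cU$, then by the Sylow Theorems a group of order $n$ has just one Sylow subgroup for the largest prime factor $p$ of $n$, and this subgroup has order $p$. Thus \emph{a nontrivial finite group with no normal Sylow subgroup of prime order has its order in $\cU$}.

Sets of this kind were used by Dornhoff~\cite{Dornhoff}, Dornhoff and Spitznagel~\cite{DS} and Erd\H{o}s~\cite{Erdos74} to bound the number of orders of simple groups. Using de Bruijn's estimates for smooth numbers, Erd\H{o}s obtained a much sharper result on the divisor condition than the next lemma. We need only convergence, which can be proved directly.

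\begin{lemma}\label{lem:sum}
The series $\sum_{n\in\cU}1/n$ converges.
\end{lemma}
\begin{proof}
Fix $p$, and let $A_p$ be the set of $p$-smooth numbers $d>1$ with $d\equiv1\pmod p$. Write each $d\in A_p$ as $d=ef$, where $f$ is the largest divisor of $d$ that is less than $p$. Since $d>p$, the number $e$ has a prime factor $q$, and $q<p$. The maximality of $f$ gives both $q\leq f$ and $qf\geq p$, so $f\geq\sqrt p$. Moreover, $e$ determines $f$, because $ef\equiv 1\pmod p$ and $0<f<p$. Hence distinct $d$ give distinct $p$-smooth numbers $e$, and
\[
\sum_{d\in A_p}\frac1d\leq\frac{S_p}{\sqrt p}.
\]
Every $n\in\cU$ with largest prime factor $p$ has the form $pdr$, with $d\in\{p\}\cup A_p$ and $r$ a $p$-smooth number. By~\eqref{eq:Mertens},
\[
\sum_{n\in\cU}\frac1n\leq\sum_p\frac1p\left(\frac1p+\frac{S_p}{\sqrt p}\right)S_p
=O\left(\sum_p\frac{(\log p)^2}{p^{3/2}}\right)<\infty.\qedhere
\]
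\end{proof}

\subsection{Group Theory}

We recall the \emph{transfer}. Let $H$ be a normal subgroup of finite index in a group $G$, let $T$ be a transversal, and let $\varphi$ be a homomorphism from $H$ to an abelian group $A$. Then
\begin{equation}\label{eq:transfer}
h\mapsto\prod_{t\in T}\varphi(tht^{-1})\quad\text{extends from $H$ to a homomorphism $G\to A$.}
\end{equation}
Indeed, if $\overline g\in T$ represents $Hg$, then $g\mapsto\prod_{t\in T}\varphi\big(tg(\overline{tg})^{-1}\big)$ is an extension, and it is a homomorphism because $t\mapsto\overline{tg}$ permutes $T$.

The two lemmas below are variants of \cite[Proposition~3.1]{Young} and \cite[Lemmas~2.7 and~2.10]{CVY}. Each follows from one application of~\eqref{eq:transfer}.

\begin{lemma}\label{lem:dihedral}
Let $Q$ be a finite group with a normal Sylow subgroup $P$ of order $p$. If the order of every cyclic quotient of $Q$ divides $p+1$, then $Q$ maps onto $\D_{2p}$.
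\end{lemma}
\begin{proof}
Let $C$ be the centraliser of $P$ in $Q$. The group $Q/C$ embeds in $\Aut(P)$, so it is cyclic of order dividing $p-1$. Its order also divides $p+1$, and so is at most $2$.

Apply~\eqref{eq:transfer} to the central subgroup $P$ of $C$, with $\varphi$ the identity map of $P$. We find that the automorphism $x\mapsto x^{|C:P|}$ of $P$ extends to a homomorphism $C\to P$. The kernel $K$ has index $p$ in $C$, so it consists exactly of the elements of $C$ of order prime to $p$, and is therefore normal in $Q$. Now $Q/K$ has order $p$ or $2p$. Neither number divides $p+1$, so $Q/K$ is not cyclic, and hence $Q/K\cong\D_{2p}$.
\end{proof}

\begin{lemma}\label{lem:fg}
A finitely generated group $G$ that maps onto neither $\ZZ$ nor $\D_\infty$ maps onto $\D_{2p}$ for only finitely many $p$.
\end{lemma}
\begin{proof}
If $G$ maps onto $\D_{2p}$, then some subgroup $H$ of index $2$ in $G$ has a quotient of order $p$. There are only finitely many subgroups $H$ of index $2$, so it suffices to show that each has finite abelianisation.

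Suppose that $H$ does not. As $H$ is finitely generated, there is a surjective homomorphism $\varphi\colon H\to\ZZ$. Choose $t\in G\setminus H$. By~\eqref{eq:transfer}, the map $h\mapsto\varphi(h)+\varphi(tht^{-1})$ extends to a homomorphism $G\to\ZZ$, which must be zero. So $\varphi(tht^{-1})=-\varphi(h)$ for all $h\in H$. Thus $\ker\varphi$ is normal in $G$, and taking $h=t^2$ shows that it contains $t^2$. Since $t$ inverts $H/\ker\varphi\cong\ZZ$, we get $G/\ker\varphi\cong\D_\infty$, a contradiction.
\end{proof}

\section{Main results for groups}\label{sec:main}

The following criterion is the new step in the proof.

\begin{theorem}\label{theo:criterion}
Let $\cC$ be a class of finite groups that is closed under taking quotients, and let $X$ be the set of their orders. Let $\cP$ be a set of primes such that no group in $\cC$ has a normal Sylow subgroup of order $p$ with $p\in\cP$. If $\sum_{p\in\cP}1/p=\infty$, then $\dn(X)=0$.
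\end{theorem}
\begin{proof}
Let $0<y<z$. Suppose that the order of $Q\in\cC$ is divisible by some $p\in\cP$ with $p>y$, and let $R$ be a quotient of $Q$ of least order subject to $p$ dividing $|R|$. Then $R$ has no normal Sylow subgroup of prime order $q$. Indeed, $q=p$ is excluded because $R\in\cC$, and if $q\neq p$ then factoring out the subgroup would contradict minimality. Hence $|R|\in\cU$. Also $|R|$ divides $|Q|$, and $|R|\geq p>y$.

It follows that every element of $X$ either has no prime factor in $\cP\cap(y,z]$, or is a multiple of some $u\in\cU$ with $u>y$. The Chinese Remainder Theorem gives the density of the integers of the first kind, and each $u$ has at most $x/u$ multiples in $[1,x]$. Therefore
\[
\du(X)\leq\prod_{p\in\cP\cap(y,z]}\left(1-\frac1p\right)+\sum_{u\in\cU,\ u>y}\frac1u.
\]
As $z\to\infty$, the product tends to $0$ by the hypothesis on $\cP$. Then, as $y\to\infty$, the sum tends to $0$ by Lemma~\ref{lem:sum}.
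\end{proof}

Bounding a set of multiples by the tail of a convergent series is an old device; see for example~\cite{Erdos34}. The choice of primes in the next proof is borrowed from~\cite{Young}.

\begin{proof}[Proof of Theorem~\ref{Theo:B}]
Let $a$ be a common multiple of the orders of the cyclic groups in $\cC$, and let $\cP$ be the set of primes $p\equiv-1\pmod a$ with $\D_{2p}\notin\cC$. By Lemma~\ref{lem:dihedral}, no group in $\cC$ has a normal Sylow subgroup of order $p$ with $p\in\cP$. By~\eqref{eq:Dirichlet}, $\sum_{p\in\cP}1/p=\infty$. So Theorem~\ref{theo:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theo:A}]
Part~(\ref{One}) is clear. Suppose that $G$ does not map onto $\ZZ$. Its abelianisation is then finite, so it has only finitely many cyclic quotients. If $G$ maps onto $\D_\infty$, then every even positive integer lies in $\FQ(G)$, while the odd elements of $\FQ(G)$ have density $0$ by Theorem~\ref{Theo:B}, applied to the quotients of $G$ of odd order. This gives~(\ref{Half}). If $G$ does not map onto $\D_\infty$, then by Lemma~\ref{lem:fg} we may apply Theorem~\ref{Theo:B} to the class of all finite quotients of $G$. This gives~(\ref{Zero}).
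\end{proof}

\begin{remark}\label{rem:general}
Let $G$ be any group, finitely generated or not, whose cyclic quotients have bounded order. The same two applications of Theorem~\ref{Theo:B} show that the odd elements of $\FQ(G)$ have density $0$, and that $\dn(\FQ(G))=0$ unless $G$ maps onto $\D_{2p}$ for infinitely many $p$. These are Theorems~3.1 and~3.2 of~\cite{CVY}.
\end{remark}

\begin{remark}
The sieve in~\cite{Young} gives a rate of decay for triangle groups, which is not part of Theorem~\ref{Theo:A} and which we do not recover. In return, Theorem~\ref{theo:criterion} needs no information on how the primes in $\cP$ are distributed, or on how fast their reciprocal sum diverges. We also have no need for the second density result used in~\cite{CVY}, namely their Theorem~2.2 on the Sylow condition at a fixed prime.
\end{remark}

\section{Applications to locally-transitive graphs}\label{sec:Graphs}

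Young's result is used once more in~\cite{CVY}, in the proof of their Theorem~4.3 on graphs. Theorem~\ref{Theo:B} can replace it there too. The reduction from graphs to groups in the next proof is theirs.

\begin{corollary}\label{cor:graphs}
Fix $a\in\NN$. Let $X$ be the set of orders of finite connected graphs $\Gamma$, with at least one edge, that admit a group $G\leq\Aut(\Gamma)$ with the following property: for each vertex $v$, the stabiliser $G_v$ has order at most $a$, and its elements of odd order generate a subgroup that is transitive on the neighbours of $v$. Then $\dn(X)=0$.
\end{corollary}
\begin{proof}
Let $b$ be the product of the odd positive integers up to $a$, and let $\cC$ be the class of finite groups generated by elements of order dividing $b$. This class is closed under taking quotients. Its cyclic members have order dividing $b$, so it contains no group of order $2$, and hence no dihedral group. By Theorem~\ref{Theo:B}, the set $Y$ of orders of its members has density $0$.

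Given $\Gamma$ and $G$, let $H\in\cC$ be generated by the elements of $G$ of odd order that fix a vertex. Edges with a common end lie in the same $H$-orbit, so $H$ is transitive on edges by connectedness. If $\{u,v\}$ is an edge, then every vertex is in the $H$-orbit of $u$ or of $v$, so the order of $\Gamma$ is $|H|/|H_u|$ or $|H|/|H_u|+|H|/|H_v|$. As $|H_u|,|H_v|\leq a$, the set $X$ is covered by finitely many sets $rY$ with $r$ a positive rational number, and so $\dn(X)=0$.
\end{proof}

Elements of odd order in a quotient of a finite group lift to elements of odd order, so Corollary~\ref{cor:graphs} contains \cite[Theorem~4.3]{CVY}. The results of that paper on edge-transitive, arc-transitive and $2$-arc-transitive graphs are deduced there from this theorem and known bounds on vertex stabilisers, and we leave that deduction unchanged.

\end{document}
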